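\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\PConf}{\mathrm{PConf}}
\newcommand{\poly}{\mathrm{Poly}}
\newcommand{\sfr}{\mathrm{sf}}
\DeclareMathOperator{\Tr}{Tr}

\title{Factorization Statistics and the Classical Lefschetz Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyde showed that the average of a factorization statistic over the monic degree $d$ polynomials in $\FF_q[x]$ can be read off from the cohomology of the space of $d$ distinct points in $\RR^3$. We give a short proof by applying the classical Lefschetz formula for a map of finite order to configurations in $K\times\RR^3$, where $K$ is a finite field. The proof needs no character formulas, generating functions, or \'etale cohomology. With $\RR^2$ in place of $\RR^3$, it gives the formula of Church, Ellenberg, and Farb for squarefree polynomials.
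\end{abstract}

\maketitle

\section{Introduction}

How likely is a monic quadratic in $\FF_q[x]$ to split? Of the $q^2$ such quadratics, $\binom{q+1}{2}$ are products of two linear factors, so
\[
  \mathrm{Prob}(\text{split})=\frac12\Big(1+\frac1q\Big),
  \qquad
  \mathrm{Prob}(\text{irreducible})=\frac12\Big(1-\frac1q\Big).
\]
The same signs occur in topology. The space of ordered pairs of distinct points in $\RR^3$ retracts onto a $2$-sphere, on which exchanging the points is the antipodal map. The identity acts on $H^0$ and $H^2$ by $1$ and $1$, and the exchange acts by $1$ and $-1$.

Hyde \cite{HydeFPSAC,Hyde} discovered that this agreement persists in every degree. Write $\poly_d(\FF_q)$ for the set of monic polynomials of degree $d\geq 1$ over $\FF_q$. A class function $P$ of the symmetric group $S_d$ can be evaluated at $f\in\poly_d(\FF_q)$ by reading the degrees of the irreducible factors of $f$ as a cycle type. In this role $P$ is called a \emph{factorization statistic}. The group $S_d$ also acts on the space $\PConf_d(\RR^3)$ of $d$-tuples of distinct points in $\RR^3$. We denote its character on $H^{2k}(\PConf_d(\RR^3),\QQ)$ by $\psi_d^k$.

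\begin{thm}[Hyde]\label{thm main}
For every prime power $q$, every $d\geq1$, and every factorization statistic $P$,
\[
  \frac{1}{q^d}\sum_{f\in\poly_d(\FF_q)}P(f)
  =\sum_{k=0}^{d-1}\frac{\langle P,\psi_d^k\rangle}{q^k},
  \qquad\text{where }\
  \langle P,\psi\rangle=\frac1{d!}\sum_{\sigma\in S_d}P(\sigma)\psi(\sigma).
\]
\end{thm}

We show that this identity is an instance of an elementary principle: \emph{the Lefschetz number of a map of finite order is the Euler characteristic of its fixed set.} Label points of $\RR^3$ by elements of a finite extension of $\FF_q$, and let Frobenius act on the labels alone. The space of unordered configurations fixed by Frobenius has one component for each polynomial, and every component has Euler characteristic $1$. This gives the left side. A basic cohomology class of degree $2k$ ties the $d$ points into $d-k$ clusters with one label each, and every cluster contributes a factor $q$ to the trace. This gives the right side.

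Section~\ref{sec fact} translates polynomials into labeled configurations. Section~\ref{sec twist} discusses earlier work and gives the proof, and Section~\ref{sec ex} illustrates it.

\section{Factorization statistics}\label{sec fact}

Write $f\in\poly_d(\FF_q)$ as $\prod_h h^{e_h}$, where $h$ runs over the distinct monic irreducible factors of $f$. The \emph{factorization type} of $f$ is the partition of $d$ to which each $h$ contributes $e_h$ parts of size $\deg h$. Thus $P(f)$ means $P(\sigma)$, for any $\sigma\in S_d$ having this partition as its cycle type.

Let $K$ be the extension of $\FF_q$ of degree $d!$, with the discrete topology. It contains $\FF_{q^r}$ for every $r\leq d$, and hence all roots of all $f\in\poly_d(\FF_q)$. Fix $n\geq2$ and put
\[
  M=K\times\RR^n,\qquad F\colon M\to M,\quad F(a,v)=(a^q,v).
\]
The map $F$ is a homeomorphism of finite order. The $F$-orbit of $(a,v)$ is
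\begin{equation}\label{eqn orbit}
  \{\text{roots of }h\}\times\{v\},
\end{equation}
where $h$ is the minimal polynomial of $a$ over $\FF_q$. To an $F$-stable set $S\subset M$ with $d$ elements we attach the polynomial
\[
  f_S(x)=\prod_{(a,v)\in S}(x-a).
\]
An orbit \eqref{eqn orbit} in $S$ has $\deg h$ elements and contributes the factor $h$. So $f_S\in\poly_d(\FF_q)$, and we have the following dictionary.
\begin{enumerate}
\item[(D1)] The cycle type of $F$ on $S$ is the factorization type of $f_S$.
\item[(D2)] To give an $F$-stable set $S$ with $f_S=\prod_h h^{e_h}$ is to give, independently for each $h$, a set of $e_h$ distinct points of $\RR^n$.
\end{enumerate}

\begin{example}
Take $f=x(x^2+x+1)^2\in\poly_5(\FF_2)$, and let $\alpha$ be a root of $x^2+x+1$. The $F$-stable sets with polynomial $f$ are
\[
  \{(0,u)\}\ \cup\ \{(\alpha,v),(\alpha^2,v)\}\ \cup\ \{(\alpha,w),(\alpha^2,w)\}
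\]
with $u,v,w\in\RR^n$ and $v\neq w$. The positions $v$ and $w$ tell the repeated factors apart, and $F$ acts with cycle type $[2,2,1]$.
\end{example}

\section{Twisted Lefschetz formulas}\label{sec twist}

For a space $T$, let $\PConf_d(T)\subset T^d$ consist of the tuples with distinct entries. The group $S_d$ acts by $(\sigma y)_{\sigma(i)}=y_i$, and the quotient $\Conf_d(T)$ is the space of $d$-element subsets of $T$. When $T$ is a manifold, the quotient map is a covering with $d!$ sheets.

All cohomology has rational coefficients, and $\chi$ denotes the Euler characteristic. A homeomorphism $g$ of a space $U$ acts on cohomology by pullback along $g^{-1}$. We write $U^g$ for its fixed set and
\[
  L(g)=\sum_i(-1)^i\Tr\big(g\mid H^i(U)\big)
\]
for its Lefschetz number. Finally, let $\psi_{d,n}^k$ be the character of $S_d$ on $H^{(n-1)k}(\PConf_d(\RR^n))$, and let $\poly_d^\sfr(\FF_q)\subset\poly_d(\FF_q)$ be the subset of squarefree polynomials.

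\begin{thm}\label{thm general}
Let $n\geq2$. For every factorization statistic $P$,
\[
  \sum_{k=0}^{d-1}(-1)^{(n-1)k}\langle P,\psi_{d,n}^k\rangle\,q^{d-k}=
  \begin{cases}
    \sum_{f\in\poly_d(\FF_q)}P(f)&\text{if $n$ is odd,}\\[4pt]
    \sum_{f\in\poly_d^\sfr(\FF_q)}P(f)&\text{if $n$ is even.}
  \end{cases}
\]
\end{thm}

Theorem~\ref{thm main} is the case $n=3$, divided by $q^d$. The case $n=2$ is due to Church, Ellenberg, and Farb \cite[Prop.~4.1]{CEF}, who used \'etale cohomology.

Hyde \cite{Hyde} proves both cases by comparing counts of polynomials with known product formulas for the characters. For $n=3$ most of the work lies in the product formula. It combines Sundaram and Welker's determination of the cohomology as a representation \cite{SW} with a computation of the higher Lie characters, such as Hanlon's \cite{Hanlon}. Another route passes through card shuffling. Riffle shuffles have the cycle statistics of random polynomials \cite{DMP}, and their eigenspaces are the Eulerian representations, which must then be identified with the cohomology (see \cite{Brauner}).

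The closest earlier work is the geometric proof of Petersen and Tosteson \cite{PT}, who also mention a related approach of Sawin. They make the action of $S_d$ on tuples of roots free by ordering each set of equal roots. This yields a nonseparated scheme, which they treat with the \'etale trace formula, a comparison theorem, and an algebraic cell decomposition. Their argument extends to all Weyl groups, which we do not consider. The idea of separating equal roots by extra data is theirs. Here the extra datum is a position in $\RR^n$, so that we stay among manifolds and maps of finite order.

Cohen and Taylor \cite{CT} and Felder and Veselov \cite{FV} applied the formula $L(g)=\chi(U^g)$ to find the character of the \emph{total} cohomology of configuration spaces. See also \cite{Crabb} for Lefschetz numbers of maps induced on configuration spaces. What we add is the factor $K$, through which the Lefschetz number records the cohomological degree as a power of $q$.

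Our strategy is to compute $L(\sigma F)$ in two ways on the manifold
\[
  X=\PConf_d(K\times\RR^n),
\]
where $F$ acts on each entry of a tuple and so commutes with every $\sigma\in S_d$.

\begin{prop}\label{prop trace}
For every $\sigma\in S_d$,
\[
  L(\sigma F)=\sum_{k=0}^{d-1}(-1)^{(n-1)k}\,\psi_{d,n}^k(\sigma)\,q^{d-k}.
\]
\end{prop}

\begin{prop}\label{prop fixed}
For every factorization statistic $P$,
\[
  \frac1{d!}\sum_{\sigma\in S_d}P(\sigma)\,\chi(X^{\sigma F})=\sum_f P(f),
\]
where $f$ runs over $\poly_d(\FF_q)$ if $n$ is odd and over $\poly_d^\sfr(\FF_q)$ if $n$ is even.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm general}]
By Lemma~\ref{lem lefschetz} below, $L(\sigma F)=\chi(X^{\sigma F})$. Multiply by $P(\sigma)/d!$, sum over $\sigma$, and apply the two propositions.
\end{proof}

\subsection{Two classical lemmas}

Both lemmas are standard, and we include their proofs to show how little is being used. The first is the Lefschetz formula for a map of finite order.

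\begin{lem}\label{lem lefschetz}
For every $\sigma\in S_d$ we have $L(\sigma F)=\chi(X^{\sigma F})$. Moreover, $\Conf_d(\RR^n)$ has the homotopy type of a finite cell complex.
\end{lem}

\begin{proof}
Identify $\RR$ with $(0,1)$, so that $X$ lies in the finite union of cubes $\Delta=K^d\times[0,1]^{nd}$. Triangulate each cube by the hyperplanes on which two coordinates agree. The group generated by $S_d$ and $F$ permutes cubes and coordinates, so it acts simplicially. The complement $\Delta'=\Delta\setminus X$ consists of the boundaries of the cubes and the loci $y_i=y_j$, so it is an invariant subcomplex.

Subdivide barycentrically, and let $N$ be the full subcomplex on the barycenters of the simplices not in $\Delta'$. A point lies in $X$ exactly when it has a nonzero barycentric coordinate at some vertex of $N$. Shrinking its coordinates at the vertices outside $N$ to zero, and renormalizing, gives an equivariant deformation retraction of $X$ onto $N$. For $g=\sigma F$ it restricts to a deformation retraction of $X^g$ onto $N^g$.

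A group element which preserves a simplex of $N$ fixes it pointwise, because its vertices are barycenters of simplices of different dimensions. Hence $N^g$ is a subcomplex, and the trace of $g$ on the $i$-cochains of $N$ is the number of $i$-simplices of $N^g$. The alternating sum of traces is the same on cochains as on cohomology, so $L(g)=\chi(N^g)=\chi(X^g)$.

With a single point in place of $K$, the same construction retracts $\Conf_d(\RR^n)$ onto the finite cell complex $N/S_d$.
\end{proof}

The second lemma goes back to Arnold, Brieskorn, and Cohen \cite{Arnold,Brieskorn,Cohen}. For set partitions $\pi$ and $\rho$ of $\{1,\dots,d\}$, write $|\pi|$ for the number of blocks of $\pi$, and write $\pi\leq\rho$ if every block of $\pi$ lies in a block of $\rho$. Put $C=\PConf_d(\RR^n)$ and
\[
  C_\rho=\{v\in(\RR^n)^d: v_i\neq v_j\text{ whenever $i\neq j$ lie in the same block of }\rho\}.
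\]
Then $C\subset C_\rho$, and $C_\rho$ is the product of the spaces $\PConf_{|B|}(\RR^n)$ over the blocks $B$ of $\rho$.

\begin{lem}\label{lem forest}
We have $\chi(C)=\prod_{j=0}^{d-1}\big(1+(-1)^{n-1}j\big)$, and there is a decomposition $H^*(C)=\bigoplus_\pi H_\pi$, indexed by set partitions, such that:
\begin{enumerate}
\item[(a)] $H_\pi$ lies in degree $(n-1)(d-|\pi|)$;
\item[(b)] the restriction $H^*(C_\rho)\to H^*(C)$ is injective, with image $\bigoplus_{\pi\leq\rho}H_\pi$;
\item[(c)] $\sigma H_\pi=H_{\sigma\pi}$ for all $\sigma\in S_d$.
\end{enumerate}
\end{lem}

\begin{proof}
For $i<j$, let $\omega_{ij}$ be the pullback of a fixed generator of $H^{n-1}(\RR^n\setminus\{0\})$ along $v\mapsto v_j-v_i$. Forgetting $v_d$ makes $C$ a fiber bundle over $\PConf_{d-1}(\RR^n)$ whose fiber is $\RR^n$ minus $d-1$ points \cite{FN}. The classes $1,\omega_{1d},\dots,\omega_{d-1,d}$ restrict to a basis for the cohomology of each fiber. By the Leray--Hirsch theorem \cite[Thm.~4D.1]{Hatcher}, they are therefore a basis for $H^*(C)$ as a module over the cohomology of the base. By induction on $d$, the monomials
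\begin{equation}\label{eqn basis}
  \omega_{i_1j_1}\cdots\omega_{i_kj_k},\qquad k\geq 0,\quad j_1<\dots<j_k,\quad i_s<j_s,
\end{equation}
form a $\QQ$-basis for $H^*(C)$. This gives the formula for $\chi(C)$.

View a monomial \eqref{eqn basis} as the graph on $\{1,\dots,d\}$ with edges $\{i_s,j_s\}$. This graph has no cycle, since the largest vertex of a cycle would have two smaller neighbors. Hence it has $d-k$ components. Define $H_\pi$ to be the span of the monomials whose components are the blocks of $\pi$. This gives the decomposition and (a).

Apply \eqref{eqn basis} to each factor of $C_\rho$. By the K\"unneth formula, $H^*(C_\rho)$ has as a basis the monomials \eqref{eqn basis} in which every edge lies within a block of $\rho$. These restrict to the monomials of the same name on $C$, proving (b).

By (a) and (b), $H_\pi$ is the image of $H^{(n-1)(d-|\pi|)}(C_\pi)$ in $H^*(C)$. Since $\sigma C_\pi=C_{\sigma\pi}$, this proves (c).
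\end{proof}

\subsection{The trace}

\begin{proof}[Proof of Proposition~\ref{prop trace}]
For $a\in K^d$, let $\rho(a)$ be the set partition in which $i$ and $j$ share a block when $a_i=a_j$. Sorting the points of $X$ by their labels gives
\[
  X=\bigsqcup_{a\in K^d}\{a\}\times C_{\rho(a)}\ \supset\ K^d\times C.
\]
The subspace $K^d\times C$ is preserved by $\sigma F$. Its cohomology is $\QQ[K^d]\otimes H^*(C)$, on which $\sigma F$ acts by
\[
  [a]\otimes\xi\longmapsto[\sigma(a_1^q,\dots,a_d^q)]\otimes\sigma\xi .
\]
By Lemma~\ref{lem forest}(b), restriction identifies $H^*(X)$ equivariantly with the subspace
\[
  \bigoplus_{(a,\pi)}\,[a]\otimes H_\pi,
  \qquad\text{summed over pairs with $a$ constant on each block of $\pi$.}
\]

By Lemma~\ref{lem forest}(c), $\sigma F$ permutes these summands as it permutes the pairs $(a,\pi)$. Only the fixed pairs contribute to the trace, and each contributes $\Tr(\sigma\mid H_\pi)$. Write $a_B$ for the value of $a$ on a block $B$. The pair $(a,\pi)$ is fixed exactly when
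\[
  \sigma\pi=\pi\qquad\text{and}\qquad a_{\sigma B}=a_B^{\,q}\ \text{ for every block $B$ of $\pi$}.
\]
Along a cycle of $r$ blocks, one value $a_B$ determines the others, and the only constraint on it is $a_B^{q^r}=a_B$. This equation has $q^r$ solutions in $K$, since $r\leq d$. Multiplying over the cycles, we see that each $\pi$ with $\sigma\pi=\pi$ belongs to exactly $q^{|\pi|}$ fixed pairs.

By Lemma~\ref{lem forest}(a), $H^*(X)$ lies in the degrees $(n-1)k$ with $0\leq k\leq d-1$, and
\[
  \Tr\big(\sigma F\mid H^{(n-1)k}(X)\big)
  =q^{d-k}\sum_{\substack{\sigma\pi=\pi\\ |\pi|=d-k}}\Tr(\sigma\mid H_\pi)
  =q^{d-k}\,\psi_{d,n}^k(\sigma).
\]
Taking the signed sum over $k$ finishes the proof.
\end{proof}

\subsection{The fixed points}

\begin{proof}[Proof of Proposition~\ref{prop fixed}]
Let $Y\subset X$ consist of the tuples $y$ whose underlying set $S=\{y_1,\dots,y_d\}$ is $F$-stable, and let $Y_f\subset Y$ be the part on which $f_S=f$. A tuple $y\in X$ is fixed by $\sigma F$ exactly when $F(y_i)=y_{\sigma(i)}$ for all $i$. This says that $y\in Y$ and that $\sigma$ is the permutation by which $F$ acts on the entries of $y$. We thus have two finite partitions of $Y$ into closed, and hence open, subsets:
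\[
  \bigsqcup_{\sigma\in S_d}X^{\sigma F}=Y=\bigsqcup_{f\in\poly_d(\FF_q)}Y_f.
\]
If $X^{\sigma F}$ meets $Y_f$, then $P(\sigma)=P(f)$ by (D1). Summing over the intersections $X^{\sigma F}\cap Y_f$ gives
\begin{equation}\label{eqn two sums}
  \sum_{\sigma\in S_d}P(\sigma)\,\chi(X^{\sigma F})=\sum_{f\in\poly_d(\FF_q)}P(f)\,\chi(Y_f).
\end{equation}

Let $f=\prod_h h^{e_h}$. By (D2), the covering $X\to\Conf_d(M)$ restricts to a covering
\[
  Y_f\longrightarrow\prod_h\Conf_{e_h}(\RR^n)
\]
with $d!$ sheets. By Lemma~\ref{lem lefschetz}, the spaces $\Conf_e(\RR^n)$ have the homotopy type of finite complexes, so passing to a finite cover multiplies $\chi$ by the number of sheets. Hence $\chi(Y_f)=d!\prod_h\chi(\Conf_{e_h}(\RR^n))$, and by Lemma~\ref{lem forest},
\[
  \chi(\Conf_e(\RR^n))=\frac1{e!}\prod_{j=0}^{e-1}\big(1+(-1)^{n-1}j\big)=
  \begin{cases}
    1&\text{if $n$ is odd or $e=1$,}\\
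    0&\text{if $n$ is even and $e\geq2$.}
  \end{cases}
\]
So $\chi(Y_f)=d!$ if $n$ is odd or $f$ is squarefree, and $\chi(Y_f)=0$ otherwise. Substitute this into \eqref{eqn two sums} and divide by $d!$.
\end{proof}

This completes the proofs of Theorems~\ref{thm general} and~\ref{thm main}.

\section{Examples}\label{sec ex}

We close by looking at the fixed sets in three cases where the answer is well known.

\subsection{Quadratic polynomials}
Let $d=2$ and $\sigma=1$. The fixed set is $\PConf_2(\FF_q\times\RR^n)$. It has $q^2-q$ contractible components, on which the two labels differ, and $q$ components homotopy equivalent to an $(n-1)$-sphere, on which they agree. For $n=3$ each sphere has Euler characteristic $2$ and the total is $q^2+q$, twice the number of split quadratics. For $n=2$ the circles contribute nothing and the total is $q^2-q$, twice the number of split squarefree quadratics.

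\subsection{Irreducible polynomials}
Let $n=3$ and let $\sigma$ be a $d$-cycle. A point of $X^{\sigma F}$ is determined by its first entry $(a,v)$, where $v$ is arbitrary and $a$ has degree exactly $d$ over $\FF_q$. The fixed set is therefore a disjoint union of copies of $\RR^3$, and
\[
  \sum_{k=0}^{d-1}\psi_d^k(\sigma)\,q^{d-k}=\#\{a\in K:[\FF_q(a):\FF_q]=d\}.
\]
This is $d$ times the number of irreducible polynomials in $\poly_d(\FF_q)$.

\subsection{Total cohomology}
Let $n=3$ and replace $K$ by a single point, which corresponds to setting $q=1$. Now $X=C$ has cohomology in even degrees only, so the argument of Lemma~\ref{lem lefschetz} gives $\sum_k\psi_d^k(\sigma)=\chi(C^\sigma)$. This equals $d!$ for $\sigma=1$ and vanishes otherwise, because $S_d$ acts freely. We recover the fact that $H^*(\PConf_d(\RR^3))$ is the regular representation of $S_d$ (see \cite{CT,HydeFPSAC}).

\end{document}
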